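\documentclass[leqno,11pt]{article}
\usepackage{amssymb,amsmath}

\newenvironment{proof}{\noindent{\bf Proof. }}{\hfill$\Box$\par\medskip}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\ggot}{\mathfrak{g}}
\newcommand{\hgot}{\mathfrak{h}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\T}{\mathrm{T}}

\begin{document}

\title{Stability of multiplicities through leading terms of invariant sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\small
\tableofcontents}

\section{Introduction}

Murnaghan observed that a Kronecker coefficient becomes constant when the first rows of its three partitions grow together. Stembridge \cite{Stembridge} conjectured that the same happens in every direction $(\alpha,\beta,\gamma)$ such that $g(n\alpha,n\beta,n\gamma)=1$ for all $n\geq 1$. Sam and Snowden \cite{Sam-Snowden} proved this by a finite generation argument, which does not compute the limit.

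Paradan \cite{Paradan} obtained a general theorem, with a formula for the limit, for the invariant sections of a vector bundle twisted by the powers of an ample line bundle. It is recalled below as Theorem A. His proof uses singular K\"ahler reduction, the index theory of transversally elliptic symbols and the Witten deformation. The simplest other proof that we know is due to Pelletier \cite{Pelletier}. It treats line bundles on products of flag varieties, under Stembridge's hypothesis. It rests on the Guillemin-Sternberg theorem on restriction to the semi-stable locus, the Hilbert-Mumford criterion and Luna's \'etale slice theorem.

The purpose of this paper is to prove Theorem A, in its full generality, without any of these tools. We count invariant sections by the first non-zero term of their Taylor series at a single point. This leading term is a polynomial on the normal space to the complex orbit, and it is invariant under the stabilizer. That gives an upper bound. Conversely, at a zero of the moment map, every such polynomial is a leading term: we replace its variables by the equations of the orbit, and its coefficients by a covariant.

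Taylor expansion was applied to stability questions by Manivel \cite{Manivel97}, \cite[Section 3]{Manivel14}; see also Brion \cite{Brion} and Montagard \cite{Montagard}. Manivel expands along a flag subvariety and lifts sections by Serre's vanishing theorem. In Theorem A the orbit need not be compact, and the substitution just described (Proposition \ref{prop:onto}) supplies the lifting. Our other arguments are classical, and we give their proofs. The use of Kostant's relation to study the norm of an invariant section goes back to Guillemin and Sternberg \cite{GS}; it is also combined with the maximum principle in \cite{HHMM}. Lemma \ref{lem:closed} is one half of the theorem of Kempf and Ness \cite{KN}, proved by their convexity method; see \cite{Azad-Loeb} for general metrics and \cite{BL} for another self-contained treatment.

\section{Statement of the results}

Throughout, $G$ is a compact Lie group, possibly disconnected, which acts holomorphically on a compact connected complex manifold $M$. We are given two $G$-equivariant holomorphic bundles on $M$: an ample line bundle $\Lcal$ and a vector bundle $\Ecal$. Writing $\Gamma$ for holomorphic sections, we put
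$$
\HH(n):=\dim\Gamma(M,\Lcal^{n})^G,\qquad
\HH_\Ecal(n):=\dim\Gamma(M,\Ecal\otimes\Lcal^{n})^G,\qquad n\geq 1.
$$

\subsection{Stability result}

Choose any invariant Hermitian metric on $\Lcal$ whose Chern connection $\nabla$ has positive curvature $\Omega=i\nabla^2$. For $X\in\ggot$, let $L(X)$ be its action on sections and let $X_M(m)=\frac{d}{dt}e^{-tX}m\vert_{t=0}$. Kostant's relation
\begin{equation}\label{eq:kostant}
L(X)-\nabla_{X_M}=i\langle\Phi,X\rangle
\end{equation}
defines the moment map $\Phi:M\to\ggot^*$.

\begin{prop}\label{prop:empty}
The sequence $\HH(n)$ is identically zero if and only if $\Phi^{-1}(0)=\emptyset$.
\end{prop}

To a point $m_o\in M$ we attach its stabilizer $H\subset G$, the $H$-module $\W:=\T_{m_o}M/\ggot_\C\cdot m_o$, and the finite dimensional spaces
$$
S_k(n):=\left[\Sym^k(\W^*)\otimes\Ecal\vert_{m_o}\otimes\Lcal^{n}\vert_{m_o}\right]^H,\qquad k\geq 0.
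$$
Our main tool is the following estimate, in which nothing is assumed about the sequence $\HH(n)$.

\begin{prop}\label{prop:estimate}
Let $m_o\in M$.
\begin{itemize}
\item For all $n\geq 1$ we have $\HH_\Ecal(n)\leq\sum_{k\geq 0}\dim S_k(n)$.
\item If $\Phi(m_o)=0$ and $k_o$ is fixed, then $\HH_\Ecal(n)\geq\sum_{k\leq k_o}\dim S_k(n)$ for all large $n$.
\end{itemize}
\end{prop}

We deduce from it the main theorem of \cite{Paradan}.

\medskip

\noindent{\bf Theorem A}\ {\em
\begin{itemize}
\item If $\HH(n)$ is identically zero, then $\HH_\Ecal(n)$ vanishes for all large $n$.

\item Suppose that $\HH(n)$ is bounded and not identically zero, and let $m_o$ be any point of the non-empty set $\Phi^{-1}(0)$. Then $\HH_\Ecal(n)$ is bounded, and for all large $n$
$$
\HH_\Ecal(n)=\dim\left[\Sym(\W^*)\otimes\Ecal\vert_{m_o}\otimes\Lcal^{n}\vert_{m_o}\right]^H.
$$

\item Suppose in addition that $\HH(1)\neq 0$. Then $\HH(n)=1$ for every $n\geq 1$, and $\HH_\Ecal(n)$ is a non-decreasing sequence with eventual value $\dim[\Sym(\W^*)\otimes\Ecal\vert_{m_o}]^H$.
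\end{itemize}
}

The same arguments give the geometric meaning of the hypothesis, as stated in \cite[Section 2.1]{Paradan}. This complement is not needed for Theorem A.

\begin{prop}\label{prop:point}
For $m_o\in\Phi^{-1}(0)$, the three conditions below are equivalent:
\begin{itemize}
\item[a)] $\HH(n)$ is bounded,
\item[b)] $\Sym(\W^*)$ has finite $H$-multiplicities,
\item[c)] $\Phi^{-1}(0)=Gm_o$.
\end{itemize}
They imply that $\HH(n)=\dim[\Lcal^{n}\vert_{m_o}]^H$ for every $n\geq 1$.
\end{prop}

\subsection{Stability of branching law coefficients}\label{sec:branching}

Consider a morphism $G\to\tilde G$ of compact connected Lie groups, with dual map $\pi:\tilde\ggot^*\to\ggot^*$. For dominant weights $\mu$ of $G$ and $\tilde\mu$ of $\tilde G$, let $\mm(\mu,\tilde\mu)$ be the multiplicity of the irreducible module $V^G_\mu$ in $V^{\tilde G}_{\tilde\mu}$.

Fix two such pairs $(\mu,\tilde\mu)$ and $(\lambda,\tilde\lambda)$. On the coadjoint orbit $G\mu$ we have the bundles $\Lcal_\mu=G\times_{G_\mu}\C_\mu$ and $\Ecal_\lambda=G\times_{G_\mu}V^{G_\mu}_\lambda$, and likewise on $\tilde G\tilde\mu$. We take
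$$
M=\tilde G\tilde\mu\times(G\mu)^-,\qquad
\Lcal=\Lcal_{\tilde\mu}\boxtimes\Lcal_\mu^*,\qquad
\Ecal=\Ecal_{\tilde\lambda}\boxtimes\Ecal_\lambda^*,
$$
where the minus sign denotes the opposite K\"ahler structure. The moment map is $\Phi(\tilde\xi,\xi)=\pi(\tilde\xi)-\xi$, and we write $(\tilde G\tilde\mu)_\mu:=\Phi^{-1}(0)/G$. When this space is not empty, we choose $m_o\in\Phi^{-1}(0)$ and put $\mathbb{D}=\Lcal\vert_{m_o}$ and $\mathbb{E}_{\lambda,\tilde\lambda}=\Ecal\vert_{m_o}$. As in \cite{Paradan}, the preceding results specialize as follows.

\medskip

\noindent{\bf Theorem B}\ {\em The sequence $\mm(n\mu,n\tilde\mu)$ is bounded and not identically zero exactly when $(\tilde G\tilde\mu)_\mu$ is a point. Assume that this is the case.
\begin{itemize}
\item For every $n\geq 1$, $\mm(n\mu,n\tilde\mu)=\dim[\mathbb{D}^{\otimes n}]^H$. The sequence $\mm(\lambda+n\mu,\tilde\lambda+n\tilde\mu)$ is bounded, and for all large $n$ it equals
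$$
\dim\left[\Sym(\W^*)\otimes\mathbb{E}_{\lambda,\tilde\lambda}\otimes\mathbb{D}^{\otimes n}\right]^H.
$$
\item If also $\mm(\mu,\tilde\mu)\neq 0$, then the $H$-module $\mathbb{D}$ is trivial and $\mm(\lambda+n\mu,\tilde\lambda+n\tilde\mu)$ is non-decreasing.
\end{itemize}
}

We do not discuss the non-compact variant \cite[Theorem C]{Paradan}.

\section{Upper bounds}

\subsection{The maximum of an invariant section}

We fix a norm on $\ggot$, and the dual norm on $\ggot^*$.

\begin{lem}\label{lem:max}
There is a constant $C$, independent of $n$, with the following property. If $\sigma\in\Gamma(M,\Ecal\otimes\Lcal^n)^G$ is non-zero, then $n\|\Phi(m)\|\leq C$ at any point $m$ where $|\sigma|$ is maximal. For sections of $\Lcal^n$ one can take $C=0$.
\end{lem}

\begin{proof}
Here $\Ecal$ carries a fixed invariant Hermitian metric, and $\nabla$ denotes all the Chern connections. On $\Ecal$, the operator $a(X)=L(X)-\nabla_{X_M}$ is a bundle endomorphism which is linear in $X$, so its norm is at most $C\|X\|$ for some $C$. It is zero for the trivial bundle with trivial action. By (\ref{eq:kostant}),
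$$
0=L(X)\sigma=\nabla_{X_M}\sigma+a(X)\sigma+in\langle\Phi,X\rangle\sigma.
$$
Since $\sigma$ is holomorphic, $(\nabla\sigma,\sigma)=\partial|\sigma|^2$, and this form vanishes at $m$. Taking the scalar product with $\sigma(m)$ gives $n|\langle\Phi(m),X\rangle|\leq C\|X\|$.
\end{proof}

\subsection{The leading term of an invariant section}

Fix $m_o\in M$. Let $\Gamma_k(n)\subset\Gamma(M,\Ecal\otimes\Lcal^n)^G$ be the subspace of sections that vanish to order at least $k$ at $m_o$. For $\sigma\in\Gamma_k(n)$, the Taylor term of degree $k$ is a homogeneous polynomial map
$$
\tau_k(\sigma):\T_{m_o}M\longrightarrow\Ecal\vert_{m_o}\otimes\Lcal^n\vert_{m_o},
$$
which does not depend on the holomorphic coordinates and frame.

\begin{lem}\label{lem:leading}
The map $\tau_k$ sends $\Gamma_k(n)$ into $S_k(n)$, and
$$
\HH_\Ecal(n)=\sum_{k\geq 0}\dim\tau_k(\Gamma_k(n)).
$$
\end{lem}

\begin{proof}
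The polynomial $\tau_k(\sigma)$ is $H$-invariant because $\sigma$ is. In a local frame, the equation $L(X)\sigma=0$ reads $d\sigma(X_M)+b_X\sigma=0$, for a matrix valued function $b_X$. Its term of degree $k-1$ says that the derivative of $\tau_k(\sigma)$ in the direction $X_M(m_o)$ is zero. Being holomorphic, $\tau_k(\sigma)$ is then constant in all the directions of $\ggot_\C\cdot m_o$, so it is a polynomial on $\W$.

The kernel of $\tau_k$ is $\Gamma_{k+1}(n)$, and $\bigcap_k\Gamma_k(n)=0$ because $M$ is connected. This gives the formula.
\end{proof}

\section{Construction of invariant sections}

Apart from averaging over a compact group, we use three textbook facts. We regard $G$ as a subgroup of a unitary group $\mathrm{U}(N)$. From now on, $G$-modules are complex and finite dimensional.

\begin{itemize}
\item[(F1)] For large $r$, the bundle $\Lcal^r$ is very ample and $\Ecal\otimes\Lcal^r$ is generated by its global sections \cite[Chapter 1, \S\S4--5]{GH}.
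\item[(F2)] The set $G_\C=G\exp(i\ggot)$ is an algebraic subgroup of $\mathrm{GL}_N(\C)$ with Lie algebra $\ggot_\C$. Every $G$-module extends to an algebraic $G_\C$-module \cite[III.8]{BtD}.
\item[(F3)] Suppose that an orbit $G_\C v$ in such a module is closed for the usual topology. Then it is a smooth Zariski closed subvariety, isomorphic to the quotient of $G_\C$ by the stabilizer of $v$, and its tangent space at $v$ is $\ggot_\C\cdot v$ \cite[1.8, 6.7]{Borel}, \cite[I.10]{Mumford}.
\end{itemize}

In Sections \ref{sec:closed} and \ref{sec:covariants} we assume that $\Phi(m_o)=0$.

\subsection{A closed orbit}\label{sec:closed}

By (\ref{eq:kostant}), the Lie algebra $\hgot$ of $H$ acts trivially on $\Lcal\vert_{m_o}$, so $H$ acts by a character of finite order. Choose $q\geq 1$ such that $\Lcal^q$ is very ample and $H$ acts trivially on $\Lcal^q\vert_{m_o}$. Any multiple of $q$ has the same properties.

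Let $V=\Gamma(M,\Lcal^q)^*$. Evaluation of sections identifies the non-zero vectors of $\Lcal^{-q}$ with the cone $\hat M\subset V\setminus\{0\}$ over $M\subset\Pbb(V)$. This cone is a closed complex submanifold of $V\setminus\{0\}$. For $X\in\ggot$, the vector field $y\mapsto Xy$ is tangent to it, hence so is $y\mapsto iXy$. Therefore $\hat M$ is stable under $G_\C$.

We write $|y|$ for the length of $y\in\hat M$ in the metric of $\Lcal^{-q}$. This function is $G$-invariant, and it is bounded on the subsets of $\hat M$ that are bounded in $V$. Choose $v\in\hat M$ above $m_o$ with $|v|=1$. Its stabilizer in $G$ is $H$.

\begin{lem}\label{lem:closed}
The stabilizer of $v$ in $G_\C$ is $H\exp(i\hgot)$, and the orbit $G_\C v$ is closed in $V$.
\end{lem}

\begin{proof}
Put $f(X)=\log|e^{iX}v|$ for $X\in\ggot$. We first check that
\begin{equation}\label{eq:convex}
t\mapsto f(tX)\ \hbox{is convex},\qquad f\geq 0,\qquad f^{-1}(0)=\hgot.
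\end{equation}
For $\zeta\in\C$, let $c(\zeta)\in M$ be the point below $e^{\zeta X}v$. The curvature formula gives $i\partial\bar\partial\log|e^{\zeta X}v|^2=q\,c^*\Omega$, and $\log|e^{\zeta X}v|=f(tX)$ with $t=\mathrm{Im}\,\zeta$. So the second derivative of $t\mapsto f(tX)$ is non-negative, and it is positive at $0$ when $X\notin\hgot$. Since $\Phi(m_o)=0$, relation (\ref{eq:kostant}) says that $Xv$ is horizontal. The horizontal space of a Chern connection is a complex subspace, tangent to the level set of the length. It thus contains $iXv$, and the first derivative vanishes at $0$. As $f(0)=0$ and $\hgot\cdot v=0$, we get (\ref{eq:convex}).

If $ge^{iX}v=v$ with $g\in G$, then $f(X)=0$, so $X\in\hgot$ and $g\in H$. This gives the stabilizer.

For $x\in G_\C$ put $\ell(x)=\log\max(\|x\|,\|x^{-1}\|)$, with the operator norm on $\C^N$. Then $\ell(xx')\leq\ell(x)+\ell(x')$ and $\ell(ge^{iX})=\|X\|$; in particular $\ell$ is proper. Let $y_j=x_jv$ be a bounded sequence in the orbit, with $x_j$ chosen so that $t_j=\ell(x_j)$ is minimal. It suffices to show that $(t_j)$ is bounded. If it is not, we may assume that $1\leq t_j\to\infty$ and $x_j=g_je^{it_jX_j}$, with $\|X_j\|=1$ and $X_j\to X$. By convexity $f(X_j)\leq t_j^{-1}\log|y_j|$, so $f(X)=0$ and $X\in\hgot$. Then $x_je^{-iX}$ also sends $v$ to $y_j$, and for large $j$
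$$
\ell(x_je^{-iX})\leq t_j-1+\ell(e^{iX_j}e^{-iX})<t_j.
$$
This contradicts the choice of $x_j$.
\end{proof}

\subsection{Sections with a given leading term}\label{sec:covariants}

A {\em covariant} is a $G$-equivariant polynomial map from $V$ to a $G$-module.

\begin{lem}\label{lem:covariants}
\begin{itemize}
\item[a)] For any $G$-module $Y$ and any $\psi\in Y^H$, there is a covariant $\Psi:V\to Y$ with $\Psi(v)=\psi$.
\item[b)] There are a $G$-module $B$ and a covariant $Q:V\to B$ with $Q(v)=0$ and $\ker dQ_v=\ggot_\C\cdot v$.
\item[c)] Some positive power of $\Lcal^q$ has an invariant section that does not vanish at $m_o$.
\end{itemize}
\end{lem}

\begin{proof}
a) By Lemma \ref{lem:closed} and (F3), $xv\mapsto x\psi$ is a well defined regular map on the closed subvariety $G_\C v$. Extend it to a polynomial map on $V$, and average over $G$.

b) Let $I$ be the space of polynomials of degree at most $d$ that vanish on $G_\C v$, where $d$ is so large that $I$ generates the ideal of the orbit. Take $B=I^*$, and let $Q(y)$ be evaluation at $y$.

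c) Since $0\notin G_\C v$, some $p\in I$ satisfies $p(0)=1$. After averaging, $p$ is invariant. As $p(v)=0$, a homogeneous component of $p$ of some degree $e\geq 1$ is non-zero at $v$. It defines the required section of $\Lcal^{qe}$.
\end{proof}

By c), after replacing $q$ by a multiple (and $V$, $v$, $Q$ accordingly), we may assume that there is a section $s\in\Gamma(M,\Lcal^q)^G$ with $\langle v,s\rangle=1$. On the open set $U=\{s\neq 0\}$, the projective embedding becomes an equivariant holomorphic embedding
$$
u:U\longrightarrow V,\qquad \langle u(m),\sigma\rangle=\sigma(m)/s(m),\qquad u(m_o)=v.
$$
If $p$ is a polynomial on $V$ of degree at most $j$, then $(p\circ u)\,s^j$ extends to a holomorphic section of $\Lcal^{qj}$ on $M$, because $s^j$ clears the denominators.

\begin{prop}\label{prop:onto}
For each $k\geq 0$, the map $\tau_k:\Gamma_k(n)\to S_k(n)$ is onto for all large $n$.
\end{prop}

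\begin{proof}
We treat each class of $n$ modulo $q$ separately. Choose $r$ in this class such that $\Fcal=\Ecal\otimes\Lcal^r$ is generated by $A=\Gamma(M,\Fcal)$, and write $n=r+qj$. Multiplication by $s(m_o)^j$ identifies the finite dimensional space $S_k(r)$ with $S_k(n)$. So it is enough to fix $\varphi\in S_k(r)$, and to show that $\varphi\otimes s(m_o)^j$ is a leading term for all large $j$.

The differential $D$ of $Q\circ u$ at $m_o$ has kernel $\ggot_\C\cdot m_o$, so it embeds the $H$-module $\W$ in $B$. Together with evaluation at $m_o$, it gives a surjection of $H$-modules
$$
\Sym^k(B^*)\otimes A\longrightarrow\Sym^k(\W^*)\otimes\Fcal\vert_{m_o}.
$$
Lift $\varphi$ to an $H$-invariant element $\psi$, viewed as a polynomial map $B\to A$. By Lemma \ref{lem:covariants} a), there is a covariant $\Psi:V\to\Sym^k(B^*)\otimes A$ with $\Psi(v)=\psi$. Then
\begin{equation}\label{eq:substitution}
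F(y):=\Psi(y)\big(Q(y)\big)
\end{equation}
is a covariant $V\to A$. For $j\geq\deg F$, the formula
$$
\sigma(m):=F(u(m))\big\vert_m\otimes s(m)^j,\qquad m\in U,
$$
defines an invariant section of $\Fcal\otimes\Lcal^{qj}$ which extends holomorphically to $M$. In coordinates $z$ centered at $m_o$ we have $Q(u(z))=Dz+O(|z|^2)$ and $\Psi(u(z))=\psi+O(|z|)$. Hence
$$
F(u(z))=\psi(Dz)+O(|z|^{k+1}).
$$
Thus $\sigma\in\Gamma_k(n)$ and $\tau_k(\sigma)=\varphi\otimes s(m_o)^j$.
\end{proof}

\subsection{Main proofs}

Proposition \ref{prop:empty} follows from Lemma \ref{lem:max} with $C=0$ and Lemma \ref{lem:covariants} c). Proposition \ref{prop:estimate} follows from Lemma \ref{lem:leading} and Proposition \ref{prop:onto}.

\subsubsection{Proof of Theorem A}

$\bullet$ Suppose that $\HH(n)$ is identically zero. Then $\min_M\|\Phi\|>0$ by Proposition \ref{prop:empty}, and Lemma \ref{lem:max} gives $\HH_\Ecal(n)=0$ for $n>C/\min_M\|\Phi\|$.

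\medskip

$\bullet$ Suppose that $\HH(n)$ is bounded and that $\Phi(m_o)=0$. Then
\begin{equation}\label{eq:no-invariant}
[\Sym^k(\W^*)]^H=0\qquad\hbox{for all } k\geq 1.
\end{equation}
Otherwise the powers of a non-zero element would give invariants in infinitely many degrees, and the lower bound of Proposition \ref{prop:estimate}, for the trivial bundle, would force $\HH(qj)\to\infty$.

We claim that there is a $k_o$ such that $S_k(n)=0$ for all $k>k_o$ and all $n$. This is clear if $\W=0$. If $\W\neq 0$, then $\Sym^k(\W^*)=\Gamma(\Pbb(\W),\Ocal(k))$. So (\ref{eq:no-invariant}) is the hypothesis of the first point, for the group $H$ acting on $\Pbb(\W)$. We apply that point to the product bundle with fibre $\Ecal\vert_{m_o}\otimes\Lcal^n\vert_{m_o}$, and find that $S_k(n)=0$ for large $k$. As this $H$-module depends only on $n$ modulo $q$, the claim follows.

For this $k_o$, the two bounds of Proposition \ref{prop:estimate} are equal, finite and periodic in $n$. This proves the second point.

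\medskip

$\bullet$ Under the same hypothesis, $[\Sym^k(\W^*)\otimes\Lcal^n\vert_{m_o}]^H=0$ for $k\geq 1$, since the $q$-th power of a non-zero element would contradict (\ref{eq:no-invariant}). The upper bound of Proposition \ref{prop:estimate} now reads
\begin{equation}\label{eq:one}
\HH(n)\leq\dim[\Lcal^n\vert_{m_o}]^H\leq 1,\qquad n\geq 1.
\end{equation}
If $\HH(1)\neq 0$, the $H$-module $\Lcal\vert_{m_o}$ is therefore trivial, and the second point gives the eventual value of $\HH_\Ecal(n)$. Multiplication by a non-zero invariant section of $\Lcal$ is injective, so $\HH(n)$ and $\HH_\Ecal(n)$ are non-decreasing. With (\ref{eq:one}) we get $\HH(n)=1$ for all $n\geq 1$. Theorem A is proved. \hfill$\Box$

\subsubsection{Proof of Proposition \ref{prop:point}}

The argument on $\Pbb(\W)$ above works with any $H$-module as fibre, so a) implies b). The converse follows from the upper bound of Proposition \ref{prop:estimate}, which is periodic in $n$. If c) holds, Lemma \ref{lem:max} shows that the norm of an invariant section of $\Lcal^n$ is maximal at $m_o$. Evaluation at $m_o$ is then injective, and a) follows.

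Assume a), and let $m\in\Phi^{-1}(0)$. Choose $q$ as in Section \ref{sec:covariants} for both $m_o$ and $m$. By (\ref{eq:one}) we have $\HH(q)=1$, so $m\in U$. The orbits of $v$ and $u(m)$ are closed by Lemma \ref{lem:closed}. If they were distinct, the Nullstellensatz and averaging would give an invariant polynomial $p$ equal to $0$ on one and to $1$ on the other. But for large $j$ the invariant section $(p\circ u)\,s^j$ is a multiple of $s^j$, again by (\ref{eq:one}). Hence $u(m)=ge^{iX}v$ for some $g\in G$ and $X\in\ggot$. By (\ref{eq:convex}), applied at $m_o$ and at $m$, both $v$ and $u(m)$ have minimal length in this orbit. So $f(X)=0$, $X\in\hgot$ and $m=gm_o$. This proves c).

In view of (\ref{eq:one}), it remains to show that $\HH(n)\neq 0$ when $H$ acts trivially on $\Lcal^n\vert_{m_o}$. We use a normality argument, as in \cite[Section 4.1]{Sam-Snowden} and \cite[Section 1]{Galasso}. For all large $j$, Proposition \ref{prop:estimate} with $k_o=0$ gives a non-zero invariant section $s_j$ of $\Lcal^{nj}$. By (\ref{eq:one}), $s_{j+1}^{\,j}$ and $s_j^{\,j+1}$ are proportional. The $j$-th power of the invariant meromorphic section $s_{j+1}/s_j$ of $\Lcal^n$ is thus a multiple of $s_j$. So $s_{j+1}/s_j$ is locally bounded, hence holomorphic by Riemann's extension theorem. \hfill$\Box$

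\subsubsection{Proof of Theorem B}

With the notation of Section \ref{sec:branching}, the Borel-Weil theorem gives
$$
\Gamma(M,\Ecal\otimes\Lcal^n)\simeq V^{\tilde G}_{\tilde\lambda+n\tilde\mu}\otimes(V^G_{\lambda+n\mu})^*.
$$
Hence $\HH_\Ecal(n)=\mm(\lambda+n\mu,\tilde\lambda+n\tilde\mu)$ and $\HH(n)=\mm(n\mu,n\tilde\mu)$. The statements are now those of Theorem A and of Propositions \ref{prop:empty} and \ref{prop:point}. \hfill$\Box$

\section{Examples}

In both examples $\Lcal=\Ocal(1)$ carries the Fubini-Study metric.

\subsection{A circle action}

Let $G=\mathrm{U}(1)$ act on $\Pbb^d$ so that the coordinate $z_0$ has weight $0$ and $z_1,\ldots,z_d$ have positive weights. Let $\Ecal$ be the product line bundle of weight $-b$. Here $m_o=[1:0:\cdots:0]$, $H=G$, and the functions $z_i/z_0$ give a basis of $\W^*$. The space $S_k(n)$ is spanned by the monomials of degree $k$ and weight $b$ in these functions. Such a monomial is a leading term exactly when $n\geq k$. So the rank from which the formula of Theorem A holds does depend on $\Ecal$.

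\subsection{A periodic case}

Let $G=\mathrm{SO}(3)$ act on $\Pbb^2$, and let $\Ecal$ be the product bundle whose fibre is the irreducible module $V_l$ of dimension $2l+1$. Any real point $m_o$ is a zero of $\Phi$. We have $H\simeq\mathrm{O}(2)$ and $\W=0$, and $H$ acts on $\Lcal\vert_{m_o}$ by the sign character $\varepsilon$. For large $n$, Theorem A gives
$$
\HH_\Ecal(n)=\dim[V_l\otimes\varepsilon^n]^{\mathrm{O}(2)}=\frac{1+(-1)^{n+l}}{2}.
$$
This agrees with the decomposition $\Sym^n(\C^3)=V_n\oplus V_{n-2}\oplus\cdots$ into spherical harmonics.

\end{document}
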